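\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
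\newcommand{\ot}{\otimes}

\begin{document}

\title{Burnside type theorems for non-semisimple modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a modular tensor category over $\BC$, not necessarily semisimple, contains an invertible object of order 2 or 3 whenever its Frobenius-Perron dimension is an even integer not divisible by 8. We also find a nontrivial invertible object when the dimension is $pq^b$ or $p^2q^b$ for distinct primes $p,q$ with $2p<q^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be the smallest prime dividing the order of a finite group $G$. If $p^2$ does not divide $|G|$, then by Burnside's transfer theorem $G$ has a quotient of order $p$. Hence the Drinfeld center of $\Rep(G)$, a category of dimension $|G|^2$, has a nontrivial invertible object. This suggests the following question. Let $\D$ be a finite tensor category with a non-degenerate braiding, and suppose that $N=\FP(\D)>1$ is an integer not divisible by the cube of its smallest prime divisor. Must $\D$ contain a nontrivial invertible object?

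For semisimple $\D$ the answer is positive when $N$ has at most two prime divisors, by the Burnside theorem of Etingof, Nikshych and Ostrik \cite{ENOw}. Semisimple modular categories with $N\equiv 2\pmod 4$ were described by Chakravarthy, Czenky and Plavnik \cite{CCP}. Much less is known without semisimplicity. Etingof, Gelaki, Nikshych and Ostrik \cite{EGNO} recently proved that finite tensor categories of prime dimension are semisimple. The same was shown in dimension $pq$ by Zhen, Liu and Yu \cite{ZLY} for Hopf algebras and by Etingof and Nikshych \cite{EN} in general. These results answer the question for Drinfeld centers with $N=p^2$ and $N=p^2q^2$.

We answer the question for pivotal categories in two cases: when the smallest prime is 2, with no condition on the odd part of $N$, and when $N$ has two prime divisors.

\begin{theorem}\label{main}
Let $\D$ be a finite tensor category over $\BC$ with a non-degenerate braiding. Assume that $\D$ admits a pivotal structure and that $N=\FP(\D)$ is an integer.

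{\em (i)} If $N$ is even and not divisible by $8$, then $\D$ contains an invertible object of order $2$ or $3$.

{\em (ii)} If $N=pq^b$ or $N=p^2q^b$, where $p\ne q$ are primes with $2p<q^2$ (for example $p<q$), then $\D$ contains a nontrivial invertible object.
\end{theorem}

\begin{corollary}\label{center}
Let $\C$ be a pivotal finite tensor category over $\BC$ whose Frobenius-Perron dimension is twice an odd number, or is $pq^b$ with $p,q$ as above. Then $\C$ has a nontrivial grading or a nontrivial invertible object which lifts to the center $\Z(\C)$.
\end{corollary}

The order 3 in (i) cannot be omitted: the category attached to $sl_3$ at level 3 has dimension 36 and exactly three invertible objects. Some bound on the exponent of the smallest prime is also needed. Indeed, there are no nontrivial invertible objects in $\Z(\Rep(A_5))$, of dimension $16\cdot 225$, nor in the representation category of the small quantum $sl_2$ of dimension $p^3$.

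The semisimple arguments start from the fact that the dimension of a simple object divides $N$, which fails in our setting. Instead we use the Frobenius-Perron object of \cite{EGNO} and two tools valid for any integral modular category. Theorem \ref{relations} constructs operators $S,T$ on the complexified Grothendieck ring and factors them over the primes. Theorem \ref{blocks} says that an idempotent of this ring is integral at a prime $\ell$ exactly when it commutes with the $\ell$-part of $T$. Both are proved by computing traces of rotations modulo primes. In the semisimple case these traces are generalized Frobenius-Schur indicators, which Ng and Schauenburg \cite{NS} related to the modular group, and congruences for indicators go back to Kashina, Sommerh\"auser and Zhu \cite{KSZ}. An $S$-matrix which block-diagonalizes a non-semisimple fusion ring was found for the $(1,p)$ models by Fuchs, Hwang, Semikhatov and Tipunin \cite{FHST}.

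Our answer to the question is not complete. We do not settle the case of odd $N$ with three or more prime divisors, and we do not remove the assumption of a pivotal structure.

\section{Preliminaries}
We work over $\BC$. A {\em modular category} is a ribbon finite tensor category with non-degenerate braiding; it need not be semisimple. Until Section \ref{final} we fix a modular category $\D$ with braiding $c$ and twist $\theta$, and we set $N=\FP(\D)$. We assume that $\D$ is {\em integral}, that is, $d_X=\FP(X)$ is an integer for all $X$.

\subsection{Characters and codegrees}
Let $A$ be the complexified Grothendieck ring of $\D$. We denote an object and its class by the same letter, and we write $[x:W]$ for the coefficient of a simple object $W$ in $x\in A$. Let $P_W$ be the projective cover of $W$, let $J\subset A$ be the ideal spanned by the projective objects, and let $\Pi$ be the set of simple projective objects.

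Let $\E$ be the algebra of endomorphisms of the identity functor. It is commutative and finite dimensional, and $z\in \E$ is nilpotent if and only if the scalar $z_U$ vanishes for every simple $U$. We write $z_s$ for the semisimple part of $z$. An object $Y$ defines the element $X\mapsto \ptr_Y(c_{Y,X}c_{X,Y})$ of $\E$, where $\ptr$ is the partial trace. This gives an injective algebra homomorphism $A\to \E$, see \cite[Corollary 2.12]{GR}, and we regard $A$ as a subalgebra of $\E$. Thus every character of $A$ has the form $\omega_U(x)=x_U$ with $U$ simple.

For $\alpha \in \End(Y)$ we put
$$[Y,\alpha]=\sum_W\Tr\big(\alpha,\Hom(P_W,Y)\big)\,W\in A .$$
Partial traces are additive along an $\alpha$-stable composition series of $Y$, so
\begin{equation}\label{char}
\ptr_Y\big(c_{Y,X}c_{X,Y}(\id\ot \alpha)\big)=[Y,\alpha]_X .
\end{equation}

The projective objects carry a {\em modified trace} $\tau_P:\End(P)\to \BC$, see \cite{GKP} and \cite[Proposition 4.2]{GR}. It is cyclic, it is compatible with partial traces on both sides, and the form $\tau_P(\alpha\alpha')$ is non-degenerate. For $V\in \Pi$ we set $\delta_V=\tau_V(\id)\ne 0$. The {\em codegree} of a character $\chi$ of $A$ is the algebraic integer $f_\chi=\sum_U\chi(U^*)\chi(P_U)$.

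\begin{proposition}\label{known}
{\em (\cite[Sections 3, 4 and Lemma 5.1]{EGNO})}

{\em (a)} The characters which do not vanish on $J$ are the $\omega_V$, $V\in \Pi$. For $V\in\Pi$ the idempotent $e_V\in \E$ of the block of $\D$ containing $V$ lies in $J$.

{\em (b)} There is a unique $Q\in \Pi$, the {\em Frobenius-Perron object}, with $\omega_Q=\FP$. It is self-dual, and
$$R:=\sum_Ud_UP_U=\sum_U\FP(P_U)\,U=Ne_Q.$$

{\em (c)} If $\tau$ is normalized by $\delta_Q=1$, then $f_{\omega_V}=N/\delta_V^2$ for $V\in \Pi$.

{\em (d)} For any character $\chi$ we have $|f_\chi|\le N$. Equality holds if and only if there is $\xi\in \Aut_\ot(\id_\D)$ with $\chi(U)=\xi_Ud_U$ for all simple $U$.

{\em (e)} The group $\Aut_\ot(\id_\D)$ is isomorphic to the group of invertible objects of $\D$. \qed
\end{proposition}

We keep the normalization $\delta_Q=1$. Let us call $V\in \Pi$ {\em extremal} if $\omega_V(U)=\xi_Ud_U$ for some $\xi\in \Aut_\ot(\id_\D)$. Our goal is to find an extremal object other than $Q$.

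\begin{corollary}\label{extremal}
Let $V\in \Pi$. If $|\delta_V|=1$, or if $1/\delta_V$ is an algebraic integer, then $V$ is extremal.
\end{corollary}

\begin{proof} The Galois conjugates of $f_{\omega_V}$ are codegrees, so all conjugates of $1/\delta_V$ have absolute value at most 1. If $1/\delta_V$ is an algebraic integer, taking the norm gives $|\delta_V|=1$. Now apply Proposition \ref{known} (c) and (d).
\end{proof}

\subsection{The twist}

\begin{lemma}\label{nilp}
A nilpotent element of $\E$ annihilates $J$. Conversely, if $z\in \E$ and $zQ=0$, then $z$ is nilpotent. Also $\delta_V\,\omega_V(Q)=d_V$ for $V\in \Pi$.
\end{lemma}

\begin{proof} Let $P,P'$ be projective and let $\alpha\in \End(P)$. Computing the modified trace of $(\alpha\ot \id)c_{P',P}c_{P,P'}$ in two ways, we get from \eqref{char}
$$\tau_P(\alpha\circ (P')_P)=\tau_{P'}([P,\alpha]_{P'}).$$
If $z$ is nilpotent, then $[P,\alpha z_P]=0$ for all $\alpha$, so $(zP')_P=0$ by non-degeneracy. Thus $zJ=0$. Next, for any $z\in\E$ the case $P'=Q$, $P=P_W$, $\alpha=z_P$ reads
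\begin{equation}\label{traceQ}
\tau_{P_W}(zQ)=z_W\FP(P_W).
\end{equation}
This implies the two remaining statements.
\end{proof}

The numbers $\theta_U$ are roots of unity, see \cite{E}. We set $y=\theta_s/\theta_Q\in \E$, and we define linear operators $T$ and $\Delta(x)$, $x\in A$, on $A$ by
$$T(U)=\frac{\theta_U}{\theta_Q}\,U,\qquad \Delta(x)(U)=\omega_U(x)\,U\qquad (U \mbox{ simple}).$$
Each $P_W$ is an eigenvector of these operators, so they preserve $J$. An element of $A$ will also stand for the operator of multiplication by this element.

\begin{proposition}\label{yinA}
The element $y$ lies in $A$. Thus $T=\Delta(y)$.
\end{proposition}

\begin{proof} Let $g=\sum_U\tau_{P_U}(\theta)\,U\in A$. The multiplicity of $P_U$ as a summand of $P_W\ot X$ is $[UX^*:W]$, so $\tau_{P_W\ot X}(\theta)=[gX^*:W]$. Taking the partial trace over $X$ and using \eqref{char} we obtain
$$[gx^*:W]=\theta_Q\,\tau_{P_W}(\theta\cdot T(x)),\qquad x\in A.$$
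For $x=Q$ this and \eqref{traceQ} give $gQ=\theta_Q^2\,T(R)$. For $x=R$ they then give
$$\FP(g)\FP(P_W)=\theta_Q^{-1}\tau_{P_W}(\theta gQ)=\theta_Q^{-1}\theta_W\,\omega_W(g)\FP(P_W).$$
Hence $g_s=\FP(g)\,y^{-1}$. Since $gQ\ne 0$, Lemma \ref{nilp} shows that $g_s\ne 0$. As $g_s\in A$, we get $y\in A$.
\end{proof}

\section{The Grothendieck ring at a prime}

\subsection{Rotations}
For a simple object $U$, an object $Y$ and $m\ge 1$ consider the automorphism
$$\beta_{Y,m}=(\theta_U^{-1}\theta_{U\ot Y}\ot \id)\circ(\id_U\ot c_{Y^{\ot(m-1)},Y})$$
of $U\ot Y^{\ot m}$. It is the framed braid which rotates $m$ strands $Y$ around the strand $U$ by the angle $2\pi/m$. Hence
\begin{equation}\label{powers}
\beta_{Y,m}^{\,d}=\beta_{Y^{\ot d},m/d}\quad (d\mid m),\qquad \beta_{Y,m}^{\,m}=\theta_U^{-1}\theta_{U\ot Y^{\ot m}}.
\end{equation}
Let $C_m(Y)$ be the operator on $A$ given by $U\mapsto [U\ot Y^{\ot m},\beta_{Y,m}]$. Its $(W,U)$ entry is the trace of $\beta_{Y,m}$ on $\Hom(P_W,U\ot Y^{\ot m})$. By \eqref{powers} this is a sum of $[UY^m:W]$ numbers, each of which is an $m$th root of $\theta_W/\theta_U$.

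For $z\in \E$ define $\Omega_Y(z)\in \E$ by $\Omega_Y(z)_X=\ptr_Y(z_{X\ot Y})$. The operator $\Omega_Y$ is additive in $Y$ on exact sequences.

\begin{lemma}\label{cable}
For $u\in A$ we have $\Omega_Y(u)=\Delta(Y)(u)$ and
$$C_m(Y)(u)=\theta^{-m}\,\Omega_Y(\theta^mu).$$
\end{lemma}

\begin{proof} Let $u=U$ be simple and evaluate on an object $X$. Each side is the invariant of a framed link in $S^3$ with components $X,U,Y$, cut open along $X$. In every case $X$ and $U$ form a positive Hopf link with zero framings. In the first equality $Y$ is a meridian of $U$ on both sides. In the second one $Y$ is, on both sides, the curve on the torus separating $X$ from $U$ which links $X$ exactly $m$ times and $U$ once, with the framing $m$ given by this torus. The left hand side draws the torus around $U$, and the right hand side draws it around $X$.
\end{proof}

Write $\theta=\theta_Q\,y\exp(\nu)$ with $\nu$ nilpotent, and choose $M$ with $y^M=1$. By Lemma \ref{cable} and Proposition \ref{yinA}:

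\smallskip
$(*)$ {\em On each residue class modulo $M$ the operator $C_m(Y)$ is a polynomial in $m$ with constant term $y^{-m}\Delta(Y)y^m$.}
\smallskip

By Lemma \ref{nilp} the restriction of $C_m(Y)$ to $J$ equals this constant term. The values of the polynomials in $(*)$ have cyclotomic entries, hence so do their coefficients. Since $C_m(Y)$ is additive in $Y$, we can enlarge $M$ so that all these coefficients, for all $Y$, have entries in $F=\BQ(\zeta_M)$. In particular $\omega_U(Y)\in F$, and all idempotents of $A$ have coordinates in $F$.

For a prime $\ell$ we write $M=M_\ell M_{\ell'}$, $T=T_\ell T_{\ell'}$ and $y=y_\ell y_{\ell'}$ for the decompositions into the $\ell$-part and the prime to $\ell$ part. We denote by $\sigma_k$ the Galois automorphism raising roots of unity to the power $k$. It acts on vectors and operators through their coordinates in the basis of simple objects, and integrality and congruences refer to the same basis. A vector or an operator is {\em integral at $\ell$} if it is integral at all primes of $F$ over $\ell$. An exponent $1/k$ means an inverse of $k$ modulo the relevant order.

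\begin{lemma}\label{frob}
Let $\fl$ be a prime of $F$ over $\ell$.

{\em (a)} If $m$ is a power of $\ell$, then $C_m(Y)\equiv T_{\ell'}^{1/m}\,Y^m\,T_{\ell'}^{-1/m}\pmod \fl$.

{\em (b)} If $M_\ell$ divides $m$, then $C_m(Y)$ commutes with $T_\ell$.
\end{lemma}

\begin{proof} (a) All $m$th roots of $\theta_W/\theta_U$ are congruent to each other modulo any prime over $\ell$.

(b) Suppose that the order $h$ of $\theta_W/\theta_U$ is divisible by $\ell$, and put $k=1+mM_{\ell'}h/\ell$. Then $k$ is prime to $mM$ and $\sigma_k$ fixes $F$. On the other hand $\sigma_k$ multiplies all $m$th roots of $\theta_W/\theta_U$ by the same primitive $\ell$th root of unity. So the $(W,U)$ entry of $C_m(Y)$ is zero.
\end{proof}

\subsection{The operator $S$}
We set $S=TyT$. Part (b) below is a form of the Galois symmetry of Coste and Gannon \cite{CG}.

\begin{theorem}\label{relations}
{\em (a)} We have $Sx_sS^{-1}=\Delta(x)$ for $x\in A$. Conjugation by $S$ interchanges $y$ and $T$.

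{\em (b)} For $k$ prime to $M$ we have $\sigma_k(y)=y^{1/k}$.

{\em (c)} For distinct primes $\ell$ and $r$ the operators $T_\ell$ and $y_r$ commute.
\end{theorem}

\begin{proof} Let $e_\chi\in A$ be the primitive idempotent attached to a character $\chi$. For $k$ prime to $M$ define a linear map $\psi_k:A\to A$ by $\psi_k(Y)=\sum_\chi\sigma_k(\chi(Y))e_\chi$ on objects. Let $\ell\equiv k\pmod M$ be a large prime and let $\fl$ lie over $\ell$. Then $Y^\ell\equiv \psi_k(Y)\pmod \fl$, and $C_\ell(Y)\equiv y^{-k}\Delta(Y)y^k \pmod \fl$ by $(*)$. By Lemma \ref{frob} (a) the equality
\begin{equation}\label{exact}
y^{-k}\Delta(x)y^k=T^{1/k}\psi_k(x)T^{-1/k}
\end{equation}
holds for $x=Y$ modulo infinitely many primes. So it holds exactly, and by linearity it holds for all $x\in A$.

(a) For $k=1$ we get $y^{-1}\Delta(x)y=Tx_sT^{-1}$, whence $Sx_sS^{-1}=T\Delta(x)T^{-1}=\Delta(x)$. For $x=y$ the same formula says that $TyT=yTy$, which gives the second claim.

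(b) Apply $\sigma_k$ to $y^{-1}\Delta(Y)y=TY_sT^{-1}$. Since $Y_s$ is rational, we obtain
$$\sigma_k(y)^{-1}\Delta(\psi_kY)\sigma_k(y)=T^kY_sT^{-k}=y^{-1/k}\Delta(\psi_kY)y^{1/k},$$
where the second equality is \eqref{exact} for $1/k$ and $x=\psi_kY$. The elements $\psi_kY$ span all semisimple elements of $A$. So $z=\sigma_k(y)y^{-1/k}$ commutes with $\Delta(e_Q)$, which is the projection onto $\BC Q$. Thus $zQ\in \BC Q$. As $z$ is semisimple, it is a scalar by Lemma \ref{nilp}. This scalar is 1, since $\FP(y)=1$ and $\FP$ is rational.

(c) By Lemma \ref{frob} (b) and $(*)$, the operator $T_\ell$ commutes with $y^{-m}\Delta(x)y^m$ whenever $M_\ell\mid m$. Take $x=y_\ell$. We see that the operators $y_r^{-j}T_\ell y_r^j$, $j\in \BZ$, commute with each other. So the order of the commutator $T_\ell^{-1}y_r^{-1}T_\ell y_r$ is a power of $\ell$. Exchanging $\ell$ and $r$ and conjugating by $S$, we find that the operators $T_\ell^{-j}y_rT_\ell^j$ also commute with each other. So the order of the same commutator is a power of $r$, and the commutator is trivial.
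\end{proof}

Put $S_\ell=T_\ell y_\ell T_\ell$ and $S_{\ell'}=T_{\ell'}y_{\ell'}T_{\ell'}$. By Theorem \ref{relations} we have $S=S_\ell S_{\ell'}$, the operator $S_{\ell'}$ commutes with $T_\ell$ and $y_\ell$, and conjugation by $S_\ell$ interchanges $T_\ell$ and $y_\ell$. Moreover, $S_\ell$ has entries in $\BQ(\zeta_{M_\ell})$, the operator $S_{\ell'}$ has entries in $\BQ(\zeta_{M_{\ell'}})$, and complex conjugation sends each of $S,S_\ell,S_{\ell'}$ to its inverse.

\subsection{Integral idempotents}
An {\em $\fl$-block} is a class of characters of $A$ under congruence modulo $\fl$ of their values on objects. By lifting of idempotents, an idempotent of $A$ is integral at $\fl$ if and only if the set of characters not vanishing on it is a union of $\fl$-blocks.

\begin{theorem}\label{blocks}
An idempotent $e\in A$ is integral at $\fl$ if and only if it commutes with $T_\ell$. In particular the $\fl$-blocks depend only on $\ell$, and $y_{\ell'}^{\pm 1}$ and $S_{\ell'}^{\pm1}$ are integral at $\ell$.
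\end{theorem}

\begin{proof} Let $m$ run over the large powers of $\ell$ which are congruent to 1 modulo $M_{\ell'}$. Then $y^m=y_{\ell'}$, and the $m$th power map is the identity on the residue field of $\fl$. By $(*)$ and Lemma \ref{frob} (a), for every $x\in A$ integral at $\fl$ we have
$$y_{\ell'}^{-1}\Delta(x)y_{\ell'}\equiv T_{\ell'}\,x^m\,T_{\ell'}^{-1}\pmod \fl .$$
Suppose that $e\ne0$ commutes with $T_\ell$. By \eqref{exact} and Theorem \ref{relations} (c),
$$y_{\ell'}^{-1}\Delta(e)y_{\ell'}=y_\ell\, TeT^{-1}y_\ell^{-1}=T_{\ell'}\,e\,T_{\ell'}^{-1}.$$
Choose $\lambda\in F$ such that $x=\lambda e$ is integral at $\fl$ and nonzero modulo $\fl$. The number $\lambda$ is an eigenvalue of $x$, so it is integral at $\fl$. The two formulas above give $x\equiv x^m=\lambda^{m-1}x$. Hence $\lambda$ is a unit at $\fl$, and $e$ is integral.

For the converse, let the order of $\theta_W/\theta_U$ be divisible by $\ell$, and let $\beta$ be the operator $\beta_{Y,m}$ on $\Hom(P_W,U\ot Y^{\ot m})$. By \eqref{powers} and Lemma \ref{frob} (b) we have $\Tr(\beta^d)=0$ for all $d$ dividing $m/M_\ell$. Up to a common factor the eigenvalues of $\beta$ are roots of unity of $\ell$-power order. So Galois conjugation gives $\Tr(\beta^i)=0$ for all $i$ not divisible by $m/M_\ell$. Therefore the spectrum of $\beta$ is invariant under the roots of unity of order dividing $m/M_\ell$, and $m/M_\ell$ divides $[UY^m:W]$.

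It follows that the $\fl$-adic limit of $Y^m$ commutes with $T_\ell$. This limit is the linear combination of the idempotents of the $\fl$-blocks whose coefficients are the Teichm\"uller lifts of the residues of $\chi(Y)$. These coefficients separate the blocks as $Y$ varies, so the idempotent of each block commutes with $T_\ell$.

Finally, the spectral idempotents of $y_{\ell'}$ commute with $T_\ell$ by Theorem \ref{relations} (c), so they are integral at $\ell$.
\end{proof}

Part (b) of the next result is a Cauchy theorem in the sense of \cite{KSZ}. Part (c) extends Ostrik's theorem on formal codegrees \cite{Od}.

\begin{corollary}\label{Sformula}
{\em (a)} There is $\kappa\in F$ such that $\kappa^2N$ is a root of unity, $S(Q)=\kappa R$, $S(R)=\kappa NQ$, and
\begin{equation}\label{SV}
[S(x):V]=\kappa\,\delta_V\,\omega_V(x)\qquad (x\in A,\ V\in \Pi).
\end{equation}

{\em (b)} If $\ell$ divides $N$, then $T_\ell\ne 1$.

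{\em (c)} For $V\in \Pi$ the number $\delta_V$ has the same valuation at all primes over $\ell$.
\end{corollary}

\begin{proof} (a) For $V\in \Pi$ we have $[S(x):V]\,V=\Delta(e_V)S(x)=S(e_Vx)=\omega_V(x)S(e_V)$. So $[S(x):V]$ is proportional to $\omega_V(x)$, and $S(R)$ is a multiple of $Q$. By complex conjugation $S^{-1}(R)$ is a multiple of $Q$ as well, that is, $S(Q)=\kappa R$ for some $\kappa$. Formula \eqref{SV} holds for $x=Q$ by Lemma \ref{nilp}, hence for all $x$. For $x=R$ it gives $S(R)=\kappa NQ$. The operator $S^2$ commutes with $T$ and $y$, so it acts by the scalar $\kappa^2N$ on the subspace generated from $Q$ by $T$ and $y$. Its determinant on this subspace is a root of unity.

(b) If $T_\ell=1$, then $S$ and $e_Q$ are integral at $\ell$ by Theorem \ref{blocks}. So $S(e_Q)=\kappa Q$ is integral at $\ell$, and $\ell$ does not divide $N$.

(c) Let $k\equiv 1\pmod{M_\ell}$. Then $G=S^{-1}\sigma_k(S)=S_{\ell'}^{-1}\sigma_k(S_{\ell'})$ is integral at $\ell$. By \eqref{SV},
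$$\sigma_k(\kappa\delta_V)=[SG(\be):V]=\kappa\delta_V\,\omega_V(G(\be)).$$
So $\sigma_k(\delta_V)/\delta_V$ is integral at $\ell$. It remains to note that these $\sigma_k$ permute the primes over $\ell$ transitively.
\end{proof}

\section{The block of the Frobenius-Perron object}
From now on $p$ is a prime whose exponent $a$ in $N$ is 1 or 2. We write $t_U$ for the eigenvalue of $T_p$ on a simple object $U$; thus $t_Q=1$. A {\em $p$-unit} is an element of $F$ which is a unit at all primes over $p$.

\subsection{Semisimplicity of the block}
Let $R_\zeta\in J$ be the component of $R$ in the $\zeta$-eigenspace of $T_p$, and put
$$\mu(\zeta)=\frac{\FP(R_\zeta)}N=\frac1N\sum_{t_U=\zeta}d_U\FP(P_U).$$
These numbers add up to 1, and $\mu(t_U)>0$ for all simple $U$. Let $e_\zeta$ be the spectral idempotent of $y_p$ for the eigenvalue $\zeta$. Then $S(R_\zeta)=e_\zeta S(R)$, so Corollary \ref{Sformula} (a) gives
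\begin{equation}\label{mass}
\mu(\zeta)=[e_\zeta Q:Q].
\end{equation}

\begin{lemma}\label{ssblock}
Every character in the $p$-block of $\FP$ has the form $\omega_V$ with $V\in \Pi$.
\end{lemma}

\begin{proof} By Proposition \ref{known} (a) it suffices to find an element of $J$ with integer coordinates and with dimension prime to $p$. If some $\FP(P_U)$ is prime to $p$, we take $P_U$. Otherwise $R_1/p$ has integer coordinates. By \eqref{mass} and Theorem \ref{blocks} the denominator of $\mu(1)$ is a power of $p$, and $0<\mu(1)<1$ by Corollary \ref{Sformula} (b). So the exponent of $p$ in $\FP(R_1)$ is at most $a-1\le 1$, and we take $R_1/p$.
\end{proof}

Let $\B\subset \Pi$ be the set of objects from Lemma \ref{ssblock} and let $e=\sum_{V\in \B}e_V\in J$. The idempotent $e$ commutes with $y_p$ and $T_p$. Conjugating by $S$, we see that so does $\Delta(e)$, the coordinate projection onto the span of $\B$. Let $s=(s_{VW})_{V,W\in\B}$ be the matrix of $S_p$ on this span. The matrix of $y_p=T_p^{-1}S_pT_p^{-1}=S_pT_pS_p^{-1}$ on it is then
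\begin{equation}\label{ymatrix}
y_{VW}=\frac{s_{VW}}{t_Vt_W}=\sum_{B\in \B}s_{VB}\,t_B\,\overline{s_{BW}}.
\end{equation}
The element $w_W=S_{p'}^{-1}(W)$ is integral at $p$, and by \eqref{SV}
\begin{equation}\label{sw}
s_{VW}=\kappa\,\delta_V\,\omega_V(w_W).
\end{equation}

\begin{proposition}\label{local}
{\em (a)} The matrix $s$ is symmetric and unitary. Its entries are integral at all primes other than $p$.

{\em (b)} We have $s_{VQ}=\gamma n_V$, where the $n_V$ are coprime integers with $\sum_Vn_V^2=p^a$, and $\gamma/\kappa$ is a $p$-unit. Moreover $\mu(\zeta)=p^{-a}\sum_{t_V=\zeta}n_V^2$.

{\em (c)} Let $V,W\in \B$. If $n_W\ne 0$, then $s_{VW}/(\kappa\delta_V)$ is a $p$-unit. If $n_W=0$, then this number vanishes modulo every prime over $p$.

{\em (d)} The vector $\delta=(\delta_V)_{V\in\B}$ is a linear combination of the columns of $s$ indexed by $I=\{V\in \B\mid t_V=t_\be\}$. Thus $\sum_Wy_{VW}\delta_W=t_\be\,\delta_V$.
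\end{proposition}

\begin{proof} (a) Since $\omega_U(x^*)=\omega_{U^*}(x)$ and $\theta_{U^*}=\theta_U$, we have $y_p^*=y_p$. For $V,W\in \Pi$ rigidity gives $[xW:V]=[x^*V:W]$. So $s$ is symmetric, and it is unitary because $\bar s=s^{-1}$. The integrality follows from Theorem \ref{blocks}.

(b) Let $k\equiv 1\pmod{M_{p'}}$. Then $\sigma_k$ fixes $S_{p'}$, so it preserves the line spanned by $S_p(Q)=\kappa S_{p'}^{-1}(R)$. As $S_p(Q)$ has coordinates in $\BQ(\zeta_{M_p})$, this line is rational. So $s_{VQ}=\gamma n_V$ with coprime integers $n_V$, and $\gamma\bar\gamma\sum_V n_V^2=1$.

By (a) the number $\gamma$ is integral at all primes other than $p$. The equalities
$$\gamma n_W=s_{QW}=\kappa\FP(w_W),\qquad \kappa=[S(\be):Q]=\gamma\sum_{V\in \B}n_V[S_{p'}(\be):V]$$
show that $\gamma/\kappa$ is a $p$-unit. Hence $\sum_V n_V^2=p^a$. The formula for $\mu(\zeta)$ follows from \eqref{mass}, since $y_p=S_pT_pS_p^{-1}$.

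(c) As $a\le 2$, we have $|n_W|<p$. Now use \eqref{sw} and the fact that $\omega_V(w_W)$ is congruent to $\FP(w_W)=n_W\gamma/\kappa$ modulo every prime over $p$.

(d) By \eqref{SV} the vector $\kappa\delta$ is $\Delta(e)S(\be)=S_p\Delta(e)S_{p'}(\be)$. Here $\Delta(e)S_{p'}(\be)$ lies in the $t_\be$-eigenspace of $T_p$.
\end{proof}

\subsection{Dimensions with two prime divisors}

\begin{theorem}\label{twoprimes}
Let $N=p^aq^b$, where $q\ne p$ is a prime with $2p<q^2$. Then $\B$ contains an extremal object other than $Q$.
\end{theorem}

\begin{proof} Suppose not. Let $V\in \B$ with $V\ne Q$ and $n_V\ne 0$. The number $1/\delta_V$ is integral at $p$, because $\gamma n_V/(\kappa\delta_V)=\omega_V(w_Q)$. It is integral at the primes not dividing $N$, because $N/\delta_V^2$ is an algebraic integer. By Corollary \ref{extremal} it is not integral at $q$. So Corollary \ref{Sformula} (c) gives $\delta_V\equiv 0\pmod \fq$ for every prime $\fq$ over $q$.

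If $n_Q=0$, the equation $\sum_Wy_{QW}\delta_W=t_\be$ of Proposition \ref{local} (d) fails modulo $\fq$. Hence $n_Q\ne 0$, and then all $n_V$ are nonzero by Proposition \ref{local} (c). So $\delta_V\equiv 0\pmod\fq$ for all $V\ne Q$. Proposition \ref{local} (d) now gives $y_{VQ}\equiv 0\pmod \fq$, that is, $q\mid n_V$ for all $V\ne Q$.

Thus $q^2$ divides the positive integer $p^a-n_Q^2$. If $a=1$, we get $q^2<p$. If $a=2$, the odd prime $q$ divides only one of the numbers $p\pm n_Q$, and we get $q^2<2p$. Both contradict the assumption.
\end{proof}

\section{Categories of even dimension}
In this section $p=2$, and we prove

\begin{theorem}\label{even}
The set $\B$ has $2^a$ elements and contains an extremal object other than $Q$.
\end{theorem}

By Proposition \ref{local} (b) the set $\Sigma=\{V\in \B\mid n_V\ne 0\}$ has $2^a$ elements, and $n_V=\pm1$ on it. Since $\mu(t_U)>0$, every eigenvalue of $T_2$, including 1, is of the form $t_B$ with $B\in \Sigma$. By \eqref{ymatrix} we have
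\begin{equation}\label{gauss}
\sum_{B\in \Sigma}t_B=2^as_{QQ}.
\end{equation}
We will repeatedly use that a vanishing sum of roots of unity of 2-power order splits into pairs of opposite terms.

\subsection{The size of the block}

\begin{lemma}\label{height}
We have $n_Q\ne 0$.
\end{lemma}

\begin{proof} Suppose that $n_Q=0$. Then $\FP(w_Q)=0$, and the sum \eqref{gauss} vanishes. Let $\fp$ be a prime over 2.

{\em Case $T_2^2=1$.} Here $y_2^2=1$ and $s^2=1$. Let $m$ be a large power of 2 congruent to 2 modulo $M_{2'}$. Then $y^m=y^2$, so $C_m(Y)$ and $C_2(Y)$ agree on $J$. Apply both to $T_{2'}^{1/2}(e)$, an element of $J$ which is integral at 2. By Lemma \ref{frob} (a) we get $Y^2e\equiv Y^me\pmod \fp$. Since $(Y-d_Y)e$ is nilpotent modulo $\fp$, this gives $Y^2e\equiv d_Y^2e$. Squaring is additive modulo $\fp$, so $x^2e\equiv \FP(x)^2e$ for all $x$ integral at $\fp$. In particular $w_Q^2e\equiv 0\pmod \fp$.

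Since $s$ is symmetric and $s^2=1$, formula \eqref{SV} gives
$$\phi(x):=\sum_{V\in \B}\kappa^2\delta_V^2\,\omega_V(x)=\sum_{V\in \B}[S(\be):V][S(x):V]=\sum_{V\in \B}[S_{2'}(\be):V][S_{2'}(x):V].$$
So the functional $\phi$ is integral at $\fp$. But $\phi(w_Q^2e)=\sum_Vs_{VQ}^2=1$ by \eqref{sw}, a contradiction.

{\em Case $T_2^2\ne 1$.} Here $a=2$, and the numbers $t_B$, $B\in \Sigma$, are $1,-1,\eta,-\eta$ with $\eta\ne \pm1$. Let $B,B'\in \Sigma$ satisfy $t_B=1$ and $t_{B'}=\eta$. We apply Proposition \ref{local} (c) twice. The pair $(B',Q)$ shows that $\delta_{B'}$ has negative valuation at $\fp$. The pair $(B',B)$ then shows that $2s_{B'B}$ is not integral at $\fp$.

The number $\zeta=2\gamma$ is an algebraic integer of absolute value 1 in $\BQ(\zeta_{M_2})$, so it is a root of unity of 2-power order. From $\bar s=s^{-1}$ we get $S_2^2(Q)=(\gamma/\bar\gamma)Q=\zeta^2Q$. Consider the vector
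$$u=(e_1-e_{-1})Q=\frac2{M_2}\sum_{k\in(\BZ/M_2\BZ)^\times}y_2^kQ .$$
By Theorem \ref{relations} (b) it is the average of the Galois conjugates of $y_2Q=\frac12\sum_V\zeta t_V^{-1}n_VV$. Hence its coordinates are $0$ or $\pm\frac12$, and $T_2^2(u)=\zeta^2u$. Clearly $y_2^2u=u$.

The operator $S_2^2$ commutes with $T_2$ and $y_2$. So it equals $y_2T_2^2y_2T_2^2$ and acts on $u$ by $\zeta^2$. It follows that $T_2^2(y_2u)=y_2u$, and therefore $[y_2u:B']=0$. On the other hand,
$$\tfrac12(u+y_2u)=e_1Q=\bar\gamma\, n_B\,S_2(B).$$
Taking the coefficient of $B'$ we find that $2s_{B'B}$ is $0$ or $\pm\zeta$, a contradiction.
\end{proof}

\begin{corollary}\label{hadamard}
We have $\B=\Sigma$. All $\delta_V$, $V\in \B$, are $2$-units, and all entries of $2^{a/2}s$ are roots of unity.
\end{corollary}

\begin{proof} The first two claims follow from Proposition \ref{local} (c) with $W=Q$. By Proposition \ref{local} (a) and (c) the numbers $2^a|s_{VW}|^2$ are then totally positive algebraic integers. Their average over $W\in \B$ is 1 in every embedding. By the inequality of arithmetic and geometric means they all equal 1, and Kronecker's theorem applies.
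\end{proof}

\subsection{Proof of Theorem \ref{even}}
We use the set $I$ of Proposition \ref{local} (d). It is nonempty, and $I\ne \B$ by Corollary \ref{Sformula} (b). If $|I|=1$, then $\delta$ is proportional to a column of $s$. So $|\delta_V|=1$ for all $V\in \B$, and we are done by Corollary \ref{extremal}.

We may therefore assume that $a=2$ and $|I|\ge2$. By \eqref{gauss} the sum of the four numbers $t_B$ is twice a root of unity $\epsilon$. So these numbers are $\epsilon,\epsilon,\eta,-\eta$ for some $\eta$, and $t_\be=\epsilon$.

{\em Case $|I|=2$.} Here $\eta\ne \pm\epsilon$. Let $B_1,\dots,B_4$ be the elements of $\B$ in the above order. For $V\ne Q$ the roots of unity $r_i=4s_{VB_i}\overline{s_{QB_i}}$ add up to zero. The three vectors $(r_i)$ obtained in this way are linearly independent, so we can choose $V$ with $r_1+r_2\ne 0$. Exchanging $B_3$ and $B_4$ if necessary, we have $r_3=-r_1$ and $r_4=-r_2$. Then \eqref{ymatrix} gives
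$$|r_1(\epsilon-\eta)+r_2(\epsilon+\eta)|=4|y_{VQ}|=2.$$
Now $|\epsilon-\eta|^2+|\epsilon+\eta|^2=4$, and $(\epsilon-\eta)/(\epsilon+\eta)$ is nonzero and purely imaginary. So $r_1/r_2$ is real, and $r_1=r_2$. This means that the rows $V$ and $Q$ of $s$ agree on the columns $I$ up to a root of unity. Hence $|\delta_V|=1$, and $V$ is extremal.

{\em Case $|I|=3$.} Let $B$ be the element of $\B$ outside $I$. Since 1 is among the numbers $t_V$, we have $T_2^2=1$. So $y_2$ and $s$ are rational by Theorem \ref{relations} (b), and the entries of $s$ are $\pm\frac12$. The vector $\delta$ is orthogonal to the column $B$, that is,
\begin{equation}\label{linear}
\sum_{V\in \B}\pm\delta_V=0 .
\end{equation}

We claim that $\delta_B/\delta_V$ is an algebraic integer for all $V\in \B$. It is a 2-unit by Corollary \ref{hadamard}. The idempotent $e'=e_{t_B}$ is integral at all odd primes by Theorem \ref{blocks}, and by \eqref{SV}
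$$\kappa\delta_V\,\omega_V(T_2(e'))=[y_2S(e'):V]=\sum_{W\in \B}y_{VW}\,\kappa\delta_W\,\omega_W(e')=\pm\tfrac12\kappa\delta_B .$$
This proves the claim. If $B=Q$, we are done by Corollary \ref{extremal}. So let $\B=\{Q,B,V,W\}$. The Galois group permutes the four corresponding characters. It fixes $\omega_Q$, and it fixes $\omega_B$ because $y_2$ is rational.

Suppose that it exchanges $\omega_V$ and $\omega_W$. Then $\delta_V^2$ and $\delta_W^2$ are conjugate by Proposition \ref{known} (c), so $\delta_W/\delta_V$ is a unit by Corollary \ref{Sformula} (c). Dividing \eqref{linear} by $\delta_V$ we see that $1/\delta_V$ is an algebraic integer. So $V$ is extremal.

Otherwise all four characters are rational, and so are the four numbers $\delta$ by Lemma \ref{nilp}. Dividing \eqref{linear} by $\delta_B$ we obtain
$$\frac1{k_Q}+\frac1{k_V}+\frac1{k_W}=1,$$
where the $k_X=\pm\delta_B/\delta_X$ are odd integers. Suppose that neither $V$ nor $W$ is extremal. Then $|\delta_V|,|\delta_W|>1$ by Proposition \ref{known}, so $|k_V|,|k_W|<|k_Q|$. If $k_V=1$, the equation gives $k_W=-k_Q$, and if $k_V=-1$, it gives $k_W=k_Q=1$. Both are impossible, so $|k_V|\ge 3$, and similarly $|k_W|\ge 3$. But then the left hand side is at most $\frac15+\frac13+\frac13<1$. This contradiction completes the proof. \qed

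\subsection{Proof of Theorem \ref{main} and Corollary \ref{center}}\label{final}
Let $\D$ be as in Theorem \ref{main} and let $\Gamma=\Aut_\ot(\id_\D)$. By \cite[Lemma 5.1]{EGNO} the finite group $\Gamma$ is isomorphic to the group of invertible objects of $\D$. If its order is even, there is nothing to prove, so assume that it is odd.

Then $\D$ has no nontrivial $\BZ/2\BZ$-grading, so it is integral, see \cite[proof of Proposition 2.1]{EGNO}. A pivotal structure defines a twist $\theta$, and the ratio of $\theta$ and its dual is an element of $\Gamma$. Changing the pivotal structure by $\lambda\in \Gamma$ multiplies this ratio by $\lambda^2$. So for a suitable pivotal structure $\D$ is ribbon, and the results above apply.

Part (ii) now follows from Theorem \ref{twoprimes}. For part (i), fix a prime over 2 in the ring of algebraic integers. The elements $\xi\in \Gamma$ with $\xi_Ud_U\equiv d_U$ modulo this prime for all simple $U$ form a subgroup. By Theorem \ref{even} its order is greater than 1 and at most 4, so it contains an element of order 2 or 3.

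For Corollary \ref{center}, note that $\Z(\C)$ is pivotal and non-degenerate of dimension $\FP(\C)^2$. So it has a nontrivial invertible object. Either the image of this object in $\C$ is nontrivial, or its half-braiding is a nontrivial tensor automorphism of $\id_\C$, which defines a nontrivial grading of $\C$. \qed

\end{document}
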